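\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\nl}{\medskip\noindent}
\allowdisplaybreaks

\title{\bf Non-Commutative Yang-Mills and\\
Its Gravity Dual at Finite 't Hooft Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We use integrability to compute the anomalous dimension of the open
Wilson line built on $\tr Z^J$ in planar non-commutative ${\cal N}=4$ Yang-Mills
theory. The result holds through fourth order in the non-commutativity parameter,
for every 't Hooft coupling $\lambda$ and every $J\geq4$. The second order term is
one-loop exact. The fourth order term is a non-trivial function of $\lambda$, which
we give explicitly. At large $\lambda$ both terms reproduce, at finite $J$, the
Floquet exponent of the wave equation in the background of Hashimoto-Itzhaki and
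Maldacena-Russo. The first string correction is proportional to
$\zeta(5)\lambda^{-5/2}$. The result defines a scale of non-locality that grows
monotonically from a multiple of the bare scale $\Delta$ at weak coupling to
$\lambda^{1/4}\Delta$ at strong coupling.
\end{abstract}

Maximally supersymmetric Yang-Mills theory (SYM) on a space with
$[x^2,x^3]=i\theta^{23}=2\pi i\Delta^2$ has a conjectured gravity dual, found by
Hashimoto and Itzhaki \cite{HI} and by Maldacena and Russo \cite{MR}. The geometry
departs from $AdS_5\times S^5$ at the length scale $\lambda^{1/4}\Delta$, whereas
the scale seen at weak coupling is $\Delta$ \cite{DH}. The authors of \cite{HI}
attributed the difference to quantum corrections and asked for their perturbative
form. The two regimes were later compared for correlators at very large momentum
\cite{GHI,RvR}. The string on this background is classically integrable \cite{MY},
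but the deformation is not diagonal in the usual basis of states, and this has
obstructed the Bethe ansatz. One-loop spectra are known for the related dipole and
Jordanian deformations \cite{GLZ,DLM}. The work closest to ours is that of Borsato
and Garc\'{\i}a Fern\'andez \cite{BG}. They solved a Moyal deformation of a one-loop
$sl(2)\oplus sl(2)$ chain perturbatively, and matched its ground state to a
classical string at leading order in large $J$.

In this article we treat the four dimensional gauge theory itself, at finite $J$ and
finite $\lambda$. We first recall the supergravity prediction for the anomalous
dimension of an open Wilson line. We then obtain the non-commutative deformation as
a limit of a twist by a small rotation, to which the standard Bethe ansatz does
apply. As in other expansions around BPS states \cite{Basso}, each order in the small
parameter can be found exactly in the coupling. The answer, equation (\ref{main}),
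has three pieces: a $\lambda$ term and a $\lambda^2$ term from the Bethe equations,
and a wrapping term. We assume that the twisted planar spectrum is given by the
Bethe ansatz and its thermodynamic completion \cite{BS,BR,BES,GKV,dLvT}, which are
well tested but not mathematically proven. Supergravity is not used in the
derivation, so the comparison with it is a test of the conjecture of \cite{HI,MR}.

The string frame metric of \cite{HI} is
\begin{equation}\label{metric}
\frac{ds^2}{\alpha'}=\frac{U^2}{\sqrt\lambda}(-dx_0^2+dx_1^2)
+\frac{\sqrt\lambda\,U^2}{\lambda+\Delta^4U^4}(dx_2^2+dx_3^2)
+\frac{\sqrt\lambda}{U^2}dU^2+\sqrt\lambda\,d\Omega_5^2 .
\end{equation}
Consider a minimally coupled scalar $U^{-2}\psi(U)e^{ikx}$ in the spherical harmonic
of degree $J-2$. Let $k_\perp$ be the projection of $k$ on the non-commutative plane.
For $k=k_\perp$ the graviton $h_{01}$ is such a field \cite{MR}, and it belongs to the
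multiplet of $\tr Z^J$. With $U^4=e^{4z}\lambda k^2/\Delta^4k_\perp^2$, the wave
equation is the Mathieu equation
\begin{equation}
\partial_z^2\psi=(J^2+2q\cosh2z)\,\psi,\qquad q^2=\lambda\Delta^4k^2k_\perp^2 .
\end{equation}
Its Floquet solutions are $U^{\pm\nu}$ times Laurent series in $U^2$, and $\nu=J$ in
AdS. Thus $\nu-J$ is a momentum dependent anomalous dimension. The standard expansion
\cite{DLMF}
\[
J^2=\nu^2+\frac{q^2}{2(\nu^2-1)}+\frac{(5\nu^2+7)\,q^4}{32(\nu^2-1)^3(\nu^2-4)}+\dots
\]
gives
\begin{equation}\label{sugra}
\gamma_{\rm sugra}=\nu-J=-\frac{q^2}{4J(J^2-1)}
-\frac{(15J^4-35J^2+8)\,q^4}{64J^3(J^2-1)^3(J^2-4)}+O(q^6).
\end{equation}
The two Floquet solutions resonate at order $q^{2J-2}$, which changes (\ref{sugra})
for $J=2,3$ \cite{GH}. We take $J\geq4$ throughout.

In the gauge theory an operator of momentum $k$ carries an open Wilson line of extent
$\ell^\mu=\theta^{\mu\nu}k_\nu$ \cite{IIKK,DR,GHI}. In a planar diagram for its
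two-point function, the only effect of $\theta$ is to translate by $\ell$ the
propagators that cross a cut joining the two operators \cite{Filk,CGGS}. We may
therefore work in the commutative theory, with the trace in $\tr Z^J$ twisted by this
translation. Order by order in $\ell$ the twisted operator is local, and it mixes
logarithmically with $(\ell^2\partial^2)^m$ times itself. This mixing defines its
anomalous dimension $\gamma$. Since $\ell\cdot k=0$, it is a series in
\begin{equation}
\ell^2k^2=4\pi^2\Delta^4k^2k_\perp^2 .
\end{equation}
The Poincar\'e supercharges commute with the twist, so $\gamma$ is common to the
whole multiplet.

Now twist instead by a rotation through an angle $\varphi$ in a plane \cite{BR,CGGS},
and take operators neutral under that rotation. An $SO(2,2)$ subgroup of the conformal
group survives. At each order in $\varphi$ the anomalous dimension is a differential
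operator commuting with $SO(2,2)$, so on scalars it is a polynomial in the Casimir
\[
{\cal C}=r^2(\partial_r^2+\partial_\parallel^2)+\mbox{lower derivatives}.
\]
Here $r$ is the distance from the fixed plane and $\partial_\parallel$ acts along it.
Each power of $\varphi$ brings one Killing vector, of length $r$, and hence by
dimensional analysis at most one derivative. Reflection symmetry makes $\gamma$ even
in $\varphi$. Therefore $\gamma=\Gamma(\varphi^2{\cal C},\varphi^2)$ for some power
series $\Gamma$. In the limit $r\to\infty$ with $\varphi r=|\ell|$ fixed, the rotation
becomes the translation by $\ell$ and $\varphi^2{\cal C}\to-\ell^2k^2$. The
non-commutative anomalous dimension is thus $\Gamma(-\ell^2k^2,0)$.

A polynomial in ${\cal C}$ is fixed by its values on an infinite set of states. For
each $n$ there is a single neutral scalar $SO(2,2)$ primary among the descendants
$\partial^{2n}\tr Z^J$. On it ${\cal C}=d(d-2)$, where $d=J+2n+\gamma$. To find
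$\Gamma(-\ell^2k^2,0)$ we need only the coefficient of $n^m\varphi^m$ in the energy
of this state. We write $\simeq$ for equality up to terms with fewer powers of $n$
than of $\varphi$, and define
\begin{equation}\label{mu}
y=\varphi\Big(n+\frac{J-1}{2}\Big),\qquad \mu=\frac{y^2}{J(J^2-1)} .
\end{equation}
Since $\varphi^2{\cal C}\simeq4y^2$, the non-commutative theory is recovered by setting
$4y^2=-\ell^2k^2$ at the end.

We use the Bethe equations in the $sl(2)$ grading, in the form given in equations
(10) and (12) of \cite{GKV}, with the twist of \cite{BR,dLvT}. Let
$g=\sqrt\lambda/4\pi$, $x+1/x=u/g$, $f^{[a]}=f(u+ia/2)$ and $f^\pm=f^{[\pm1]}$. Our
state has $2n$ momentum carrying roots $u_j$, which come in pairs $\pm u_j$. The two
$su(2|2)$ wings are identical, and each has $n$ roots $u_{i,j}$ on each of the nodes
$i=1,2,3$. Set
\begin{gather*}
Q_4=\prod_{j=1}^{2n}(u-u_j),\qquad Q_i=e^{\varphi u/2}\prod_{j=1}^n(u-u_{i,j}),\\
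B^{(\pm)}=\prod_{j=1}^{2n}\Big(1-\frac1{x\,x_j^\mp}\Big),\qquad
B_i=\prod_{j=1}^n\Big(1-\frac1{x\,x_{i,j}}\Big),\\
\beta=\frac{B^{(+)}}{B^{(-)}},\qquad \rho=\frac{Q_4^+}{\beta\,Q_4^-},\qquad
F=Q_3\frac{B_1}{B_3} .
\end{gather*}
The exponentials carry the twist. At the zeros of $Q_1$, $Q_2$, $Q_3$ and $Q_4$
respectively, the equations are
\begin{equation}\label{BAE}
\begin{gathered}
\frac{Q_2^+}{Q_2^-}=\beta,\qquad
\frac{Q_2^{[2]}Q_1^-Q_3^-}{Q_2^{[-2]}Q_1^+Q_3^+}=-1,\qquad
\frac{Q_2^+}{Q_2^-}=\rho,\\
\Big(\frac{x^+}{x^-}\Big)^J\frac{Q_4^{[2]}}{Q_4^{[-2]}}
\left(\frac{F^-B^{(-)-}}{F^+B^{(+)+}\,\sigma}\right)^2=-1,
\end{gathered}
\end{equation}
where $\sigma$ is the dressing factor. Descendants of a BPS state have all their
roots at infinity when $\varphi=0$, and we shall see that the roots are of order
$1/\varphi$. The asymptotic energy is then
\begin{equation}\label{Eas}
\gamma_{\rm as}=2ig\sum_j\Big(\frac1{x_j^+}-\frac1{x_j^-}\Big)
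=\sum_j\Big(\frac{2g^2}{u_j^2}-\frac{g^2}{2u_j^4}+\frac{6g^4}{u_j^4}\Big)+O(\varphi^6),
\end{equation}
so we need the roots to relative order $\varphi^2$. The logarithms of (\ref{BAE})
start at order $\varphi$. At order $\varphi^3$ they have two kinds of terms: those
proportional to $g^2$, and those independent of $g$, which come from the finite shifts
in $u$. At this order their effects add, and we treat them in turn. The dressing phase
begins with the product of the second and third magnon charges \cite{BES}. It is
$O(\varphi^5)$ at any fixed $g$ and does not contribute.

At leading order the shifts become derivatives and $\beta=1$. Let $h$ be
$e^{\varphi u/2}$ times a polynomial of degree $n$, and let $\check h(u)=h(-u)$. The
first three equations are solved by
\begin{equation}\label{lead}
Q_3=h,\qquad Q_2=h',\qquad Q_1=h'',\qquad Q_4=W\equiv h'\check h-h\check h',
\end{equation}
up to normalization. The last one becomes $W''/W'+J/u=2h'/h$ at the zeros of $W$. It
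is solved by a Laguerre polynomial,
\begin{equation}\label{lag}
h=e^{\varphi u/2}L_n^{(J-2)}(-\varphi u),\qquad
uh''+(J-1)h'=\Big(y+\frac{\varphi^2u}4\Big)h .
\end{equation}
Indeed, (\ref{lag}) implies $uW'+(J-1)W=2y\,h\check h$. We divide the derivative of
this relation by the relation itself at a zero of $W$, where $h'/h=\check h'/\check h$,
and obtain the required equation. All the roots are finite, non-zero multiples of
$1/\varphi$, so this is the primary state that we want. We also note that
\begin{equation}\label{hk}
h_k\equiv\frac{h^{(k)}(0)}{h(0)}\simeq\frac{y^k}{(J-1)J\cdots(J+k-2)} .
\end{equation}

Next we include the terms proportional to $g^2$, still replacing shifts by derivatives.
Define
\[
\epsilon=g^2\sum_j\frac1{u_j^2}=g^2\Big(h_2-\frac{h_3}{h_1}\Big)\simeq2g^2\mu,\qquad
c=g^2\sum_j\Big(\frac1{u_{3,j}}-\frac1{u_{1,j}}\Big)=g^2\Big(\frac{h_3}{h_2}-h_1\Big),
\]
where the sums have been evaluated with (\ref{lead}). To first order in $g^2$ we have
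$\log\beta=\log(B^{(+)+}/B^{(-)-})=-i\epsilon/u$ and $B_1/B_3=1+c/u$. The four
equations (\ref{BAE}) become
\begin{equation}\label{BAE2}
\begin{gathered}
(u^\epsilon Q_2)'=0,\qquad
\frac{Q_2''}{Q_2'}=\frac{(Q_1Q_3)'}{Q_1Q_3},\qquad
\frac{(u^\epsilon Q_2)'}{u^\epsilon Q_2}=\frac{(u^{2\epsilon}Q_4)'}{u^{2\epsilon}Q_4},\\
\frac{Q_4''}{Q_4'}+\frac{J+2\epsilon}u+\frac{2Jg^2}{u^3}=\frac{2F'}F .
\end{gathered}
\end{equation}
The first three can be solved by a change of variable. Put $t=u+bg^2/u$, and take, to
first order in $g^2$,
\begin{equation}
\begin{gathered}
F=h(t),\qquad Q_4=W(t),\qquad Q_3=\Big(1-\frac cu\Big)F,\\
u^\epsilon Q_2=\frac d{dt}\big(t^\epsilon h(t)\big),\qquad
u^\epsilon Q_1=\Big(1+\frac cu\Big)\frac d{du}(u^\epsilon Q_2),
\end{gathered}
\end{equation}
where the polynomial in $h$ now has corrected coefficients. The first equation holds by
construction. The second follows from $Q_1Q_3=(Q_2'+\epsilon Q_2/u)F$, because
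$(u^\epsilon F)'=0$ at a zero of $Q_2$. The third holds because $u^{2\epsilon}Q_4$ is
the Wronskian of $t^\epsilon h$ and $t^\epsilon\check h$, so that at a zero of $h$ it
has the same logarithmic derivative as $d(t^\epsilon h)/dt$.

We must also check that the $Q$ functions have no pole at $u=0$. This is automatic for
$Q_4$, since $W$ is even. The residues of $Q_3$, $Q_2$ and $Q_1$ are proportional to
$bg^2h_1-c$, $bg^2h_2+\epsilon$ and $\epsilon h_1+ch_2$. All three vanish for
\begin{equation}
b=\frac{h_3}{h_1h_2}-1\simeq-\frac2{J+1} .
\end{equation}
In the variable $t$ the last equation in (\ref{BAE2}) now reads
\begin{equation}\label{red}
\frac{W''}{W'}+\frac{\omega'}\omega=\frac{2h'}h\quad\mbox{at } W=0,\qquad
\omega=t^\Lambda\Big(1-\frac{\kappa g^2}{t^2}\Big),
\end{equation}
with $\Lambda=J+2\epsilon\simeq J+4g^2\mu$ and $\kappa=J+(J+1)b\simeq J-2$.

The energy depends only on the first Taylor coefficients of $W$, and these follow from
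a Baxter equation. The functions $h$ and $\check h$ are annihilated by
$\partial^2-P\partial+R$, where
\[
P=\frac{W'}W=P_1t+P_3t^3+\dots,\qquad
R=\frac{h''\check h'-h'\check h''}W=R_0+R_2t^2+\dots\,.
\]
Here $P_1$ and $R_0$ are $O(\varphi^2)$, while $P_3$ and $R_2$ are $O(\varphi^4)$. Form
the operator
\begin{equation}\label{op}
\begin{gathered}
(\partial^2+\partial P+R)\,\omega\,(\partial^2-P\partial+R)
=\partial^2\omega\,\partial^2+\partial\,\tau_2\,\partial+\tau_0,\\
\tau_2=2\omega R-\omega P^2-(\omega P)',\qquad
\tau_0=(\omega R)''+(\omega PR)'+\omega R^2 .
\end{gathered}
\end{equation}
At a zero of $W$ we have $R/P=h'/h$, so (\ref{red}) says that $\tau_2$ has no pole there.
Neither has $\tau_0$, because the operator annihilates $h$ and $h$ does not vanish
there. Hence $t^{-\Lambda}\tau_2$ and $t^{-\Lambda}\tau_0$ are polynomials in $1/t^2$.
At large $t$ we have $P\to0$ and $R\to-\varphi^2/4$, so their constant terms are
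$-\varphi^2/2$ and $\varphi^4/16$. The coefficient of $t^{\Lambda-2}$ in $\tau_0$ is
found by applying (\ref{op}) to $h\sim e^{\varphi t/2}t^n$. The leading part of the
operator is $t^\Lambda(\partial^2-\varphi^2/4)^2$, which contributes $n^2\varphi^2$ at
relative order $t^{-2}$. The other contributions at that order have fewer powers of $n$
than of $\varphi$. So
\begin{equation}\label{cond}
\tau_2\simeq O(t^{\Lambda-2}),\qquad \tau_0\simeq-y^2t^{\Lambda-2}+O(t^{\Lambda-4}).
\end{equation}
We now insert the Taylor series of $P$ and $R$. The powers $t^{\Lambda+2}$ and
$t^\Lambda$ in $\tau_2$, and $t^\Lambda$ and $t^{\Lambda-2}$ in $\tau_0$, give through
order $\varphi^4$
\begin{align}
2R_2&\simeq(J+3)P_3+P_1^2,\label{r1}\\
(\Lambda+1)P_1&\simeq2R_0-2\kappa g^2P_3,\label{r2}\\
0&\simeq(J+1)(J+2)R_2+(J+1)P_1R_0+R_0^2,\label{r3}\\
\Lambda(\Lambda-1)R_0&\simeq-y^2+\kappa g^2\big[J(J-1)R_2+(J-1)P_1R_0+R_0^2\big],\label{r4}
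\end{align}
where (\ref{r1}) was used to simplify (\ref{r2}). At lowest order the solution is
\begin{equation}\label{low}
R_0\simeq-(J+1)\mu,\quad P_1\simeq-2\mu,\quad
R_2\simeq-\frac{3(J+1)}{J+2}\mu^2,\quad P_3\simeq-\frac{2(5J+7)}{(J+2)(J+3)}\mu^2,
\end{equation}
and the bracket in (\ref{r4}) is $(J+1)(8J-2)\mu^2/(J+2)$.

The zeros $t_j$ of $W$ obey $\sum t_j^{-2}=-P_1$ and $\sum t_j^{-4}=-P_3$, and
$u_j^{-2}=t_j^{-2}+2bg^2t_j^{-4}$. The first and third terms of (\ref{Eas}) therefore
add up to
\begin{align*}
-2g^2P_1-2(3+2b)g^4P_3&\simeq\frac{4g^2y^2}{\Lambda(\Lambda^2-1)}
-g^4\mu^2\left[\frac{8(J-2)(4J-1)}{J(J-1)(J+2)}-\frac{4(5J+7)}{(J+1)(J+2)}\right]\\
&\simeq4g^2\mu-A_Jg^4\mu^2 .
\end{align*}
In the last step we expanded $\Lambda$, which adds $16(3J^2-1)/J(J^2-1)$ to the bracket.
The total is
\begin{equation}\label{AJ}
A_J=\frac{4\,(15J^3+12J^2-11J-4)}{J(J^2-1)(J+2)} .
\end{equation}

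To find the effect of the finite shifts we set $g=0$ in (\ref{BAE}) and repeat these
steps with differences. Let $\delta f=f^+-f^-$. Direct substitution shows that
\[
Q_3=h,\qquad Q_2=\delta h,\qquad Q_1=\delta^2h,\qquad Q_4=h^+\check h^--h^-\check h^+
\]
solves the first three equations. Define
\[
S=h^{[2]}\check h^{[-2]}-h^{[-2]}\check h^{[2]},\qquad
R=\frac{S-Q_4^+-Q_4^-}{Q_4},\qquad
{\cal A}f=Q_4^-f^{[2]}-Sf+Q_4^+f^{[-2]},
\]
so that ${\cal A}h=0$. With ${\cal A}^T$ the formal transpose, the analogue of
(\ref{op}) is
\begin{gather*}
{\cal A}^T\frac{u^J}{Q_4^+Q_4^-}\,{\cal A}=\delta^2u^J\delta^2-\delta\,\tau_2\,\delta+\tau_0,\\
\tau_2=\sum_\pm\Big(u\pm\frac i2\Big)^J\Big(\frac{S^\pm}{Q_4}-2\Big),\qquad
\tau_0=u^J\frac{SQ_4R}{Q_4^+Q_4^-}-\sum_\pm(u\pm i)^J\frac{Q_4^{[\pm2]}R^{[\pm2]}}{Q_4^\pm}.
\end{gather*}
At a zero of $Q_4$ we have $S^\pm h^\pm=Q_4^{[\pm2]}h^\mp$, so the last equation in
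(\ref{BAE}) makes $\tau_2$ a polynomial. As before $\tau_0$ is then a polynomial too, and
the behavior of $h$ at large $u$ gives (\ref{cond}) with $\Lambda=J$. Write
$Q_4'/Q_4=P_1u+P_3u^3+\dots$, $R=R_0+R_2u^2+\dots$ and $v=u+i/2$. Through order
$\varphi^4$,
\begin{align*}
\tau_2&=v^J\Big[R_0+\tfrac18R_0P_1+i\big(P_1-\tfrac14P_3+\tfrac12R_0P_1\big)v
+\big(R_2-\tfrac12P_1^2\big)v^2+iP_3v^3\Big]+{\rm c.c.},\\
\tau_0&=-\delta^2\Big[u^J\big(R_0+\tfrac18R_0P_1+R_2u^2\big)\Big]
-\tfrac12R_0P_1\big[i(u+i)^{J+1}+{\rm c.c.}\big]+R_0^2u^J .
\end{align*}
Equations (\ref{r1}) and (\ref{r3}) are unchanged, and so are the lowest order values
(\ref{low}). The other two conditions become
\begin{align*}
P_1-\tfrac14P_3&\simeq\frac{2R_0}{J+1}-\frac{(J+2)(J+3)}{12}P_3-\frac{2J+1}{4(J+1)}R_0P_1,\\
R_0&\simeq-(J+1)\mu+\frac{(J+1)(J+2)}{12}R_2+\Big(\frac{J+1}6-\frac18\Big)R_0P_1 .
\end{align*}
The second gives $R_0\simeq-(J+1)\mu+\frac1{12}(J+1)(J-2)\mu^2$, and the first then gives
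$P_1-\frac14P_3\simeq-2\mu+\frac13\mu^2$. The first two terms of (\ref{Eas}) are $-2g^2$
times this combination. Adding the two kinds of correction, we find
\begin{equation}\label{gas}
\gamma_{\rm as}\simeq4g^2\mu-\Big(\frac23g^2+A_Jg^4\Big)\mu^2+O(\varphi^6).
\end{equation}

It remains to include wrapping. The contribution of one virtual mirror particle to the
energy is \cite{BJ,GKV}
\begin{equation}\label{lus}
\gamma_{\rm wr}=-\sum_{a=1}^\infty\int_{-\infty}^\infty\frac{dp}{2\pi}\,
e^{-JE}\,S_0\,T_a^2,\qquad
\sinh\frac E2=\frac{\sqrt{a^2+p^2}}{4g}.
\end{equation}
The scalar factor $S_0$ tends to one as the roots go to infinity. The transfer matrix
$T_a$ of each wing is generated by (equation (15) of \cite{GKV}, twisted as in
\cite{GL,dLvT})
\begin{gather*}
\sum_{a\geq0}(-1)^aT_a^{[1-a]}D^a
=(1-e^{l_4}D)^{-1}(1-e^{l_3}D)(1-e^{l_2}D)(1-e^{l_1}D)^{-1},\qquad D=e^{-i\partial_u},\\
e^{l_1}=\beta^+\rho^-\frac{Q_1^-}{Q_1^+},\quad
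e^{l_2}=\rho^-\frac{Q_1^-Q_2^{[2]}}{Q_1^+Q_2},\quad
e^{l_3}=\rho^-\frac{Q_2^{[-2]}Q_3^+}{Q_2Q_3^-},\quad
e^{l_4}=\frac{Q_3^+}{Q_3^-}.
\end{gather*}
At fixed $u$ and $g$ we have $\log\beta\simeq-2ig\mu/x$ and $\log\rho\simeq-2ig\mu x$. By
(\ref{lead}), the first order parts of the $l_i$ are the constants
\[
l_1=-i\frac{h_3}{h_2},\qquad l_2=i\Big(\frac{h_2}{h_1}-\frac{h_3}{h_2}\Big),\qquad
l_3=i\Big(h_1-\frac{h_2}{h_1}\Big),\qquad l_4=ih_1 .
\]
Through second order in $\varphi$ the generating function gives
\[
(-1)^aT_a=(l_1-l_2)^{[a-1]}+(l_4-l_3)^{[1-a]}+\frac a2\big(l_1^2-l_2^2-l_3^2+l_4^2\big).
\]
The first order terms cancel. In the two differences, $Q_2$ contributes
$a(\log Q_2)''(0)=a(h_3/h_1-h_2^2/h_1^2)$. The quadratic term is
$a(h_2^2/h_1^2-h_3/h_1-h_2)$. Hence
\[
(-1)^aT_a\simeq-ah_2-2ig\mu\Big(\frac1{x^{[a]}}-x^{[-a]}\Big).
\]
In mirror kinematics $x^{[\pm a]}=e^{\pm E/2+i\chi}$, with $a=4g\sinh(E/2)\sin\chi$. The
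last bracket is therefore $-ia/[g(e^E-1)]$. Using $h_2\simeq(J+1)\mu$ we get
\begin{equation}\label{Ta}
(-1)^aT_a\simeq-a\mu\Big(J+\coth\frac E2\Big),\qquad \gamma_{\rm wr}\simeq-I_J(g)\,\mu^2,
\end{equation}
where
\begin{equation}\label{IJ}
I_J(g)=\sum_{a=1}^\infty a^2\int_{-\infty}^\infty\frac{dp}{2\pi}
\Big(J+\coth\frac E2\Big)^2e^{-JE}.
\end{equation}
The sum and integral converge. The region $a^2+p^2\gtrsim\varphi^{-2}$, in which $T_a$
cannot be expanded, is suppressed by $e^{-JE}=O(\varphi^{2J})$.

The other finite size effects are of higher order. First, the mirror particle shifts the
quantization condition of the $j$-th magnon. The shift has the form (\ref{lus}), with the
S-matrix of that magnon replaced by its $p$ derivative \cite{BJ}. A derivative acting on
$S_0$ leaves $T_a^2=O(\varphi^4)$. If it acts in one wing, the other wing supplies
$T_a=O(\varphi^2)$. The differentiated wing is also $O(\varphi^2)$, because its first
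order term is the derivative of the untwisted transfer matrix of a single magnon, and this
is quadratic in the magnon momentum $p_j$.\footnote{For non-zero total momentum $p_j$, the
functions $\beta$ and $\rho$ of \cite{GKV} both equal $e^{-ip_j/2}$ to first order, and
these factors cancel in $l_1-l_2-l_3+l_4$.} The momenta therefore move by $O(\varphi^4)$,
and the energy, which is quadratic in them, by $O(\varphi^5)$. Second, there are terms with
several mirror particles \cite{ABBN}. Each of them contains at least two factors of $T_a$
and at least one further trace over a wing. That trace vanishes in the untwisted vacuum by
supersymmetry, so these terms are also $O(\varphi^5)$ or smaller.

We add (\ref{gas}) and (\ref{Ta}) and set $4y^2=-\ell^2k^2$. For all $\lambda=16\pi^2g^2$
and all $J\geq4$, the anomalous dimension of the open Wilson line is
\begin{equation}\label{main}
\boxed{\;\gamma=4g^2\mu-\Big[\frac23g^2+A_Jg^4+I_J(g)\Big]\mu^2+O(\theta^6),\qquad
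\mu=-\frac{\pi^2\Delta^4k^2k_\perp^2}{J(J^2-1)}\;}
\end{equation}
with $A_J$ and $I_J$ given by (\ref{AJ}) and (\ref{IJ}).\footnote{The derivation involves
$\theta$ only through $\ell^2k^2$. It applies equally to the Euclidean theory with two
non-commutative planes considered in \cite{HI}, with $\mu=-\ell^2k^2/[4J(J^2-1)]$.} This is
our main result. We now work out its consequences.

\nl $\bullet$ Both limits of the coupling follow from a single integral. Let
\[
\Phi(E)=\Big(J\sinh\frac E2+\cosh\frac E2\Big)e^{-JE/2},\qquad
\Phi'(E)=-\frac{J^2-1}2\,\sinh\frac E2\;e^{-JE/2}.
\]
With $w=\sqrt{a^2+p^2}$, the integrand of (\ref{IJ}) is $f(w)=16g^2\Phi^2/w^2$. Integrating
by parts and using
$\int_0^\infty dE\,e^{-JE}\sinh^{2s}(E/2)=4^{-s}\,\Gamma(2s+1)\Gamma(J-s)/\Gamma(J+s+1)$,
we find
\[
\int_0^\infty dw\,w^{2s-1}f(w)=J(J^2-1)(2g)^{2s}\,\frac{s+1}{s-1}\,
\frac{\Gamma(2s)\Gamma(J-s)}{\Gamma(J+s+1)} .
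\]
We invert this Mellin transform and use
$\sum_aa^2\int\frac{dp}{2\pi}w^{-2s}=\zeta(2s-3)\Gamma(s-\frac12)/[2\sqrt\pi\,\Gamma(s)]$. The
result is
\begin{equation}\label{MB}
I_J=\frac{J(J^2-1)}{2\pi}\int\frac{ds}{2\pi i}\,(4g)^{2s}\,\frac{s+1}{s-1}\,\zeta(2s-3)\,
\frac{\Gamma(s-\frac12)\Gamma(s+\frac12)\Gamma(J-s)}{\Gamma(J+s+1)},
\end{equation}
along a vertical line with $2<{\rm Re}\,s<J$. The poles at $s=J,J+1,\dots$ give the
perturbation series, which converges for $g<1/4$. It begins at $J$ loops,
\begin{equation}
I_J=2(J+1)^2\binom{2J-2}{J-1}\zeta(2J-3)\,g^{2J}+O(g^{2J+2}).
\end{equation}

\nl $\bullet$ The poles on the left of the contour give the expansion at strong coupling.
The first two are at $s=2$ and $s=1$, and they give
\begin{equation}\label{strong}
I_J=\frac{72\,g^4}{J^2-4}-\frac23g^2+O(1/g).
\end{equation}
The bracket in (\ref{main}) therefore approaches $G_Jg^4$, where
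\begin{equation}\label{GJ}
G_J=A_J+\frac{72}{J^2-4}=\frac{4\,(15J^4-35J^2+8)}{J(J^2-1)(J^2-4)} .
\end{equation}
Since $g^2\mu=-q^2/[16J(J^2-1)]$, both terms of (\ref{sugra}) are reproduced exactly, for
every $J\geq4$. Neither $A_J$ nor the wrapping term agrees with supergravity on its own. The
agreement tests the $\Delta^4U^4$ term in (\ref{metric}), including its normalization, at
first and second order.

\nl $\bullet$ The second term in (\ref{strong}) cancels the one-loop term $\frac23g^2$ in
(\ref{main}). This is an independent check. Any remainder would be a correction of order
$\alpha'^2$, which the type IIB effective action does not have. The pole at $s=\frac12$,
which would give a correction of order $\alpha'^3$, is removed by the zero of
$\zeta(2s-3)$. The remaining poles are simple and lie at $s=\frac12-m$ with $m\geq1$. They
give the complete asymptotic series of string corrections at this order in $\theta$,
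\begin{equation}
\begin{gathered}
\gamma-\gamma_{\rm sugra}\sim-\frac{q^4}{J(J^2-1)}\sum_{m=1}^\infty c_m\,
\frac{\Gamma(J+m-\frac12)}{\Gamma(J-m+\frac32)}\,\frac{\zeta(2m+3)}{\lambda^{m+3/2}},\\
c_m=(-1)^m\,\frac{2m-3}{2m+1}\,\frac{(2m+2)!}{2^{2m+3}\,m!\,(m-1)!} .
\end{gathered}
\end{equation}
The first term is $-\zeta(5)\,q^4\lambda^{-5/2}/[4J(J^2-1)]$. These are predictions for string
theory on (\ref{metric}).

\nl $\bullet$ The result shows how the two scales of non-commutativity are related. The term
of order $\theta^2$ is one-loop exact and depends only on $\lambda\Delta^4$. So the
combination $\lambda^{1/4}\Delta$ found in \cite{HI} sets the size of the leading effect at
every coupling. What changes with $\lambda$ is the momentum at which the next term becomes
comparable to the first. We can write (\ref{main}) as
\[
\gamma=-\frac{q^2}{4J(J^2-1)}\Big[1+\frac{G_J}{64J(J^2-1)}\,\tilde\Delta_J^4\,k^2k_\perp^2+\dots\Big],
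\]
where
\begin{equation}\label{scale}
\tilde\Delta_J^4(\lambda)=\frac{16\pi^2}{G_J}\Big[\frac23+A_Jg^2+\frac{I_J(g)}{g^2}\Big]\Delta^4 .
\end{equation}
At weak coupling $\tilde\Delta_J^4$ tends to $32\pi^2\Delta^4/3G_J$, so the scale is the bare
one of \cite{DH}, up to a numerical factor. At strong coupling
$\tilde\Delta_J=\lambda^{1/4}\Delta\,[1+O(\lambda^{-5/2})]$. The interpolation is monotonic.
Indeed $A_J>0$, and $I_J/g^2$ increases with $g$ because $\Phi$ is positive and decreasing in
$E$, while $E$ decreases with $g$ at fixed $a$ and $p$.

\medskip
Our aim was to follow the duality of \cite{HI,MR} away from infinite coupling. Viewing the
non-commutative deformation as a rotation about a distant plane allowed us to use the ordinary
twisted Bethe ansatz. Through order $\theta^4$ the dressing phase and multiple wrapping drop
out, and the anomalous dimension (\ref{main}) is known at all couplings. It reproduces the
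Mathieu exponent of the dual geometry at finite $J$, determines the string corrections to that
exponent, and connects the scales $\Delta$ and $\lambda^{1/4}\Delta$ through (\ref{scale}). We
have not treated the resonant cases $J=2,3$. Nor have we treated the next order in $\theta$,
where the dressing phase and double wrapping are expected to enter.

\end{document}
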